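# An elementary coupling proof of the Borovkov–Borovkov weighted renewal theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A. A. Borovkov and K. A. Borovkov proved a Blackwell-type theorem for $\sum_n a_nP(S_n\in[x,x+\Delta))$ in which the steps and the weights may have both signs, and only moving averages of the weights need be regular. Their proof uses integro-local limit theorems, Blackwell's theorem and heavy-tailed large deviation theorems. We give a short proof that uses none of these, and no central or stable limit theorem. A coupling shows that the sum barely changes when $x$ is shifted by a small fraction of the spread of the walk. After averaging over such shifts, only a law of large numbers remains. The proof treats the two main theorems of their paper at once, under weaker hypotheses.

## 1. The theorem

Let $S_n=\xi_1+\dots+\xi_n$ have i.i.d. steps distributed as $\xi$, with $\mu=E\xi\in(0,\infty)$. Put $F_+(z)=P(\xi\ge z)$ and $F_-(z)=P(\xi<-z)$. For real weights $a_n$, let
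$$h(x,\Delta)=\sum_{n\ge0}a_nP(x\le S_n<x+\Delta).$$
The standing assumptions are the following.

**(S)** The step $\xi$ is non-lattice, that is, not concentrated on any set $u+b\mathbb Z$. Moreover, one of two cases holds:

- *Finite variance:* $\sigma^2=\operatorname{Var}\xi<\infty$. We then put $Q(z)=\sigma^2/z^2$ and $\alpha=2$.
- *Heavy tails:* $Q:=F_++F_-$ is regularly varying with index $-\alpha$, where $1<\alpha<2$.

Set $\psi(t)=\inf\{z>0:Q(z)<1/t\}$. In the first case $\psi(t)=\sigma\sqrt t$.

**(W)** For some regularly varying window length $d=o(\psi)$, taken integer-valued as in [3], the averages
$$\tilde a_n=\frac1{d(n)}\sum_{n\le k<n+d(n)}a_k\qquad(n\ge1)$$
are positive. With $\tilde a_t=\tilde a_{\lfloor t\rfloor}$, they satisfy $\tilde a_{t+v\psi(t)}/\tilde a_t\to1$ as $t\to\infty$, for each $v\in\mathbb R$.

The conclusion we seek is
$$h(x,\Delta)\sim\frac\Delta\mu\,\tilde a_{x/\mu}\quad(x\to\infty),\quad\text{uniformly for $\Delta$ in compact subsets of }(0,\infty).\tag{1}$$

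### Previous results

The case $a_n\equiv1$ is Blackwell's theorem. Regularly varying weights were treated by Embrechts, Maejima and Omey [7] and by Alsmeyer [1]. Omey and Teugels [12] and Lin [9] treated weights with $a_m/a_n\to1$ as $m/n\to1$. These results do not cover rapidly oscillating or signed weights. For such weights the best result we know is the following, and we know of no proof other than the original.

**Theorem A** (Borovkov and Borovkov [3, Theorems 2.1 and 2.2]). *Assume (S) and (W). In the heavy-tailed case assume also that $F_+/Q$ has a limit. Then (1) holds if, for some $r>1$ and $c_0<\infty$, one of the following is true:*

- *(↓) $|a_k|\le c_0\tilde a_n$ for all $k>n/r$, and $\hat F_+(t)\sum_{n\le t}\tilde a_n=o(\tilde a_t)$.*
- *(↑) $|a_k|\le c_0\tilde a_n$ for all $k<nr$, and $\sum_n\tilde a_n\hat F_-(n)<\infty$.*

*Here $\hat F_\pm=F_\pm$ in the heavy-tailed case. In the finite variance case, $\hat F_\pm$ is a regularly varying majorant of $F_\pm$ with index less than $-2$.*

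### What is new

Our main contribution is a simpler proof. It gives the following single statement, which needs no majorants, no tail balance and no monotonicity on average.

**Theorem 1.** *Assume (S) and (W). Suppose that, for some $r>1$ and $c_0<\infty$,*
$$|a_k|\le c_0\tilde a_n\qquad\text{whenever } n/r<k<nr,\tag{2}$$
*and that*
$$T(t):=F_+(t)\sum_{1\le n\le t}\tilde a_n+\sum_{n>t}\tilde a_nF_-(n)=o(\tilde a_t).\tag{3}$$
*Then (1) holds.*

**Theorem 1 implies Theorem A.** Each of (↓) and (↑) contains (2). Since $E|\xi|<\infty$, we have $tF_+(t)\to0$ and $\sum_{n>t}F_-(n)\to0$.

Under (↓), the first term of $T(t)$ is $o(\tilde a_t)$ by hypothesis. So is the second, because $\tilde a_n\le c_0\tilde a_t$ for $n>t$.

Under (↑), we have $\tilde a_n\le c_0\tilde a_t$ for $n\le t$ and large $t$. So the first term is at most $c_0tF_+(t)\tilde a_t=o(\tilde a_t)$. The second tends to $0$, while $\tilde a_t\ge\tilde a_1/c_0$. ∎

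The proof in [3] splits the sum into five ranges and imports several substantial theorems. Ours separates only central from remote times, and dispenses with those theorems as follows.

| Imported in [3] | Used here |
|---|---|
| Stone–Shepp integro-local theorems (normal and stable), and Blackwell's theorem | One coupling, followed by averaging |
| Two large deviation bounds and the tail asymptotics of the global minimum [4, Corollaries 3.1.2, 4.1.4 and Theorem 7.5.1] | Doob's inequality, iterated |
| Uniform convergence theorem for $\psi$-locally constant functions [5] | Dominated convergence |

Beyond first-course probability, we use only the following textbook facts on regular variation [2, §§1.2, 1.5, 1.6]:

- $\psi$ is regularly varying with index $1/\alpha<1$, and $tQ(\psi(t))\to1$.
- $d(n)/d(m)\to1$ when $n/m\to1$ and $m\to\infty$.
- $\inf_{\varepsilon\le z\le L}\sqrt z\,Q(z)\sim\sqrt L\,Q(L)$ as $L\to\infty$, for each $\varepsilon>0$.
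- In the heavy-tailed case, $E[\xi^2;|\xi|\le z]=O(z^2Q(z))$ and $E[|\xi|;|\xi|>z]=O(zQ(z))$.

**Credit for ideas.** Coupling proofs of the unweighted Blackwell theorem were given by Lindvall [10], Thorisson [14], and Lindvall and Rogers [11]. Our coupling is Ornstein's [13], with his fixed truncation level replaced by the current distance between the walks. Distance-dependent truncation with a concave test function is used for Lévy-driven equations by Wang [15]. A different passage from long intervals to fixed ones appears in [6]. The iteration giving (7) is Hoffmann-Jørgensen's [8], and versions of the standard bound (5) appear in [3, 9].

## 2. Elementary estimates

Positive constants $C,c$ may change from line to line. They may depend on the law of $\xi$, the weights and the test function $f$ below. Dependence on $\varepsilon$ is shown by a subscript.

**Visits.** Let $N(I)$ be the number of visits of the walk to an interval $I$. Then, for every set $A$ of times,
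$$EN(I)\le C(1+|I|),\qquad EN(I)^2\le C(1+|I|)^2,\tag{4}$$
$$\sum_{n\in A}P(S_n\in I)\le C(1+|I|)\,P(S_n\in I\text{ for some }n\in A).\tag{5}$$

To see this, use the strong law to choose $k$ with $P(S_j>1\text{ for all }j\ge k)\ge\frac12$. If $|I|\le1$, at most $k$ of the events $\{S_n\in I,\ S_{n+j}-S_n>1\text{ for all }j\ge k\}$ can occur. The $n$th has probability at least $\frac12P(S_n\in I)$, so $EN(I)\le2k$. Covering a general $I$ by unit intervals gives the first bound in (4). The second follows from the Markov property at the earlier of two visits. Bound (5) follows from the Markov property at the first visit during $A$.

**Fluctuations.** Put $Z_n=S_n-\mu n$. Then $E|Z_n|=O(\psi(n))$. This is clear for finite variance. For heavy tails, splitting each step at the level $\psi(n)$ gives
$$E|Z_n|\le\big(nE[\xi^2;|\xi|\le\psi(n)]\big)^{1/2}+2nE[|\xi|;|\xi|>\psi(n)]=O(\psi(n)).$$
By Doob's inequality, for large $u$ and all $y>0$,
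$$P\Big(\max_{n\le u}|Z_n|\ge y\Big)\le C\psi(u)/y.\tag{6}$$
Consequently, for either sign and all positive integers $j$ and $k\le u$,
$$P\Big(\max_{n\le k}(\pm Z_n)\ge2jy\Big)\le kP\big(\pm(\xi-\mu)>y\big)+\big(C\psi(u)/y\big)^j.\tag{7}$$
Indeed, restart the walk $\pm Z$ each time it has risen by at least $y$ since the last restart. If none of its first $k$ steps exceeds $y$, each such rise is less than $2y$. Reaching $2jy$ by time $k$ then requires $j$ successive rises, each taking at most $k$ steps. Now apply (6) and the strong Markov property.

**Weights.** There is $K\ge0$ such that
$$|a_n|\le c_0\tilde a_n,\qquad \tilde a_s/\tilde a_t\le C\max(s/t,t/s)^K\qquad(n,s,t\ge1).\tag{8}$$
The first bound is (2) with $k=n$. For large $t$ and $r^{-1/2}\le s/t\le r^{1/2}$, averaging (2) gives $\tilde a_s\le c_0\tilde a_t$. Iterating this gives the second.

## 3. The coupling

**Lemma 2.** *Assume (S) and fix $\varepsilon>0$. For all large $n$, all real $y$ and all 1-Lipschitz $g$ with $|g|\le1$,*
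$$|Eg(S_n+y)-Eg(S_n)|\le\varepsilon+C_\varepsilon\sqrt{|y|/\psi(n)}.$$

*Proof.* By translating $g$ we may assume $y\ge0$. Put $L=\psi(n)$.

*Choice of blocks.* Since $\xi$ is non-lattice, the differences of points of its support generate a dense subgroup of $\mathbb R$. So there is an $m$ such that the difference $\eta$ of two independent copies of $S_m$ satisfies $P(0<|\eta|\le\varepsilon)>0$. We claim that
$$v(z):=E[\eta^2;|\eta|\le z]\ge c_\varepsilon z^2Q(z)\qquad(z\ge\varepsilon).$$
For finite variance, or for bounded $z$, this follows from $v(z)\ge v(\varepsilon)>0$. For heavy tails and large $z$, write $\eta=\xi_1+\zeta$ with $\zeta$ independent of $\xi_1$. The event $\{z/2\le|\xi_1|\le3z/4,\ |\zeta|\le z/4\}$ has probability at least $cQ(z)$ and forces $z/4\le|\eta|\le z$. This proves the claim. Since $Q(L)\sim1/n$, we obtain
$$z^{-3/2}v(z)\ge c_\varepsilon\sqrt L/n\qquad(\varepsilon\le z\le L).\tag{9}$$

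*Construction.* Let $X_i,X_i'$ $(i\ge1)$ be independent copies of $S_m$. Starting from $D_0=y$, define
$$Y_i=\begin{cases}X_i'&\text{if }\varepsilon\le D_{i-1}\le L\text{ and }|X_i'-X_i|\le D_{i-1},\\ X_i&\text{otherwise,}\end{cases}\qquad D_i=D_{i-1}+Y_i-X_i.$$
The condition is symmetric in $X_i$ and $X_i'$, so given the past, $Y_i$ has the law of $S_m$. Let $k=\lfloor n/m\rfloor$, and add the same $n-km$ fresh steps to $\sum_{i\le k}X_i$ and to $y+\sum_{i\le k}Y_i$. This produces copies of $S_n$ and $S_n+y$ at distance $D_k\ge0$. It remains to prove that $P(D_k\ge\varepsilon)\le C_\varepsilon\sqrt{y/L}$.

*The estimate.* Given $D_{i-1}=z\in[\varepsilon,L]$, the next increment of $D$ has the symmetric law of $\eta\mathbf 1\{|\eta|\le z\}$. For $|u|\le1$ we have $\frac12(\sqrt{1+u}+\sqrt{1-u})\le1-u^2/8$. Hence, by (9),
$$E\big[\sqrt{D_i}\mid D_{i-1}=z\big]\le\sqrt z-\tfrac18z^{-3/2}v(z)\le\sqrt z-c_\varepsilon\sqrt L/n.$$
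Once $D$ is outside $[\varepsilon,L]$ it no longer moves. Summing over $i$ therefore gives
$$\begin{aligned}\sqrt y&\ge E\sqrt{D_k}+\frac{c_\varepsilon\sqrt L}{n}\sum_{i=0}^{k-1}P(\varepsilon\le D_i\le L)\\&\ge\sqrt L\,\Big(P(D_k>L)+\frac{c_\varepsilon k}{n}\,P(\varepsilon\le D_k\le L)\Big).\end{aligned}$$
Since $k/n\to1/m$, the lemma follows. ∎

## 4. Proof of Theorem 1

Write $t=x/\mu$ and $L=\psi(t)$. Limits are taken as $x\to\infty$. Put
$$w_n=\frac{a_n}{\tilde a_t}\,\mathbf 1\{t/4<n<4t\}.$$
By (8), $|w_n|\le C$. Steps 1–3 evaluate the sum with these weights. Step 4 shows that the remaining times are negligible.

### Step 1. The weights average to one

Fix $M$ and let $\Lambda=[t-ML,t+ML]\cap\mathbb Z$. We claim that, uniformly over intervals of integers $J\subset\Lambda$,
$$\sum_{n\in J}w_n=\#J+o(L).\tag{10}$$
By (W), (8) and dominated convergence,
$$\sum_{n\in\Lambda}\Big|\frac{\tilde a_n}{\tilde a_t}-1\Big|\le L\int_{-M}^{M+1}\Big|\frac{\tilde a_{t+vL}}{\tilde a_t}-1\Big|\,dv=o(L).$$
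Let $d_0=d(\lfloor t\rfloor)$. Uniformly on $\Lambda$ we have $d(n)/d_0\to1$, and hence
$$\frac{\tilde a_n}{\tilde a_t}=\frac1{d_0}\sum_{0\le i<d_0}w_{n+i}+o(1).$$
Sum this over $n\in J$. Shifting $J$ by $i<d_0$ changes $\sum_{n\in J}w_n$ by $O(d_0)=o(L)$, so (10) follows.

### Step 2. Long intervals

Fix $\delta\in(0,1)$ and put $\ell=\delta L$. We show that
$$\frac1\ell\sum_nw_nP(x\le S_n<x+\ell)\to\frac1\mu.\tag{11}$$
Compare the set of visit times with the interval obtained by freezing $Z$ at time $\lfloor t\rfloor$:
$$\begin{aligned}V&=\{n\in(t/4,4t):\ x\le\mu n+Z_n<x+\ell\},\\ J&=\{n\in\mathbb Z:\ x\le\mu n+Z_{\lfloor t\rfloor}<x+\ell\}.\end{aligned}$$
Clearly $\#J=\ell/\mu+O(1)$. Every $n\in V\cup J$ satisfies $\mu|n-t|\le L+\max_{k\le4t}|Z_k|$. So, by (6), for large $M$ we have $V\cup J\subset\Lambda$ with probability at least $1-C/M$.

Let $\omega=\max_{n\in\Lambda}|Z_n-Z_{\lfloor t\rfloor}|$. Apply (6) to the increments of $Z$ over $\Lambda$. Since $\psi(2ML)=o(L)$, we find that $\omega/L\to0$ in probability.

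Suppose $V\cup J\subset\Lambda$. If $n$ belongs to exactly one of $V$ and $J$, then $\mu n+Z_{\lfloor t\rfloor}$ is within $\omega$ of $x$ or of $x+\ell$. There are at most $4\omega/\mu+2$ such $n$. Thus (10) gives
$$\sum_{n\in V}w_n=\ell/\mu+o(L)+O(\omega+1).$$
Since $M$ is arbitrary, $\ell^{-1}\sum_{n\in V}w_n\to1/\mu$ in probability. These variables have bounded second moments by (4), so their expectations converge too. This is (11).

### Step 3. Fixed intervals

Let $f$ be Lipschitz and supported in $[-B,B]$, and put
$$H(y)=\sum_nw_nEf(S_n-x-y).$$
The integral $\int_0^\ell f(s-x-y)\,dy$ is bounded by $\int|f|$ in absolute value. It equals $\mathbf 1_{[x,x+\ell)}(s)\int f$ unless $s$ is within $B$ of $x$ or of $x+\ell$. By (4) the exceptional values contribute $O(1)$ to $\int_0^\ell H$. Hence (11) yields
$$\frac1\ell\int_0^\ell H(y)\,dy\to\frac1\mu\int f.\tag{12}$$

Now condition on the walk at time $n_0=\lfloor t/4\rfloor$. This gives $H(y)=Eg(S_{n_0}-y)$, where
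$$g(s)=\sum_{n>n_0}w_nEf(s+S_{n-n_0}-x).$$
By (4), $|g|\le C$ and $|g(s)-g(s')|\le C|s-s'|$, because only visits to two intervals of length $2B$ contribute to the difference. Also $\psi(n_0)\ge cL$. So Lemma 2 gives, for large $x$,
$$|H(y)-H(0)|\le C\varepsilon+C_\varepsilon\sqrt\delta\qquad(0\le y\le\ell).$$
Combine this with (12), and let $x\to\infty$, then $\delta\to0$, then $\varepsilon\to0$. We obtain
$$\sum_nw_nEf(S_n-x)\to\frac1\mu\int f.\tag{13}$$

To extend (13) to $f=\mathbf 1_{[0,\Delta)}$, choose compactly supported Lipschitz functions $f_1,f_2$ with $|f-f_1|\le f_2$ and $\int f_2$ as small as we please. Replacing $f$ by $f_1$ changes the left side of (13) by at most
$$C\sum_{t/4<n<4t}Ef_2(S_n-x)\to\frac C\mu\int f_2.$$
The limit here is (13) for $a_n\equiv1$, which is available because Steps 1–3 have used only (S), (W) and (2). For a given accuracy, finitely many pairs $(f_1,f_2)$ serve all $\Delta$ in a compact set. Hence (13) holds for $f=\mathbf 1_{[0,\Delta)}$, uniformly on such sets.

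### Step 4. Remote times

Fix $B$ and let $I=[x-B,x+B]$. It remains to show that
$$R:=\sum_{n\notin(t/4,4t)}|a_n|P(S_n\in I)=o(\tilde a_t).$$
The term $n=0$ vanishes for large $x$. For $n\ge1$, (8) gives $|a_n|\le C\sum_{n\le k<2n}\tilde a_k/k$. Interchanging the sums and using (5), we get
$$R\le C\sum_{\substack{k\ge1\\ k\notin(t/2,4t)}}\frac{\tilde a_k}k\,q_k,\qquad q_k=P(S_n\in I\text{ for some }k/2<n\le k).\tag{14}$$

Put $u=\max(t,k)$. For large $x$, a visit to $I$ at a time $n\in(k/2,k]$ forces
$$\begin{aligned}Z_n&\ge\mu t/2-B\ge\mu u/5&&\text{if }k\le t/2,\\ -Z_n&\ge\mu k/4-B\ge\mu u/5&&\text{if }k\ge4t.\end{aligned}$$
Fix an integer $j$ with $j(1-1/\alpha)>K+2$, and apply (7) with $y=\mu u/(10j)$. With $\theta=\min\{1,\mu/(20j)\}$, we obtain for large $x$
$$q_k\le kF_\pm(\theta u)+Cu^{-K-2},$$
where the sign is $+$ for $k\le t/2$ and $-$ for $k\ge4t$.

By (8), $\tilde a_k\le C\tilde a_tu^K$. So the terms $Cu^{-K-2}$ contribute at most $C\tilde a_t\sum_{k\ge1}\max(t,k)^{-2}=o(\tilde a_t)$ to (14). The other terms contribute at most
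$$C F_+(\theta t)\sum_{1\le k\le t/2}\tilde a_k+C\sum_{k\ge4t}\tilde a_kF_-(\theta k).$$
Group the first sum by the value of $n=\lceil\theta k\rceil\le\theta t$, and the second by the value of $n=\lfloor\theta k\rfloor>\theta t$. Each group has at most $1+1/\theta$ terms, and within it $\tilde a_k\le C\tilde a_n$. So the last display is at most $CT(\theta t)$. By (3) and (8), this is $o(\tilde a_{\theta t})=o(\tilde a_t)$.

Thus the series $h(x,\Delta)$ converges absolutely for large $x$, and (13) gives (1). ∎

## 5. Complements

The arithmetic and exponential versions in [3] follow from the same argument. We do not treat Section 3 of [3], which gives refinements and converses for locally regularly varying tails.

**Arithmetic steps** ([3, Remark 2.3]). Replace "non-lattice" by the arithmetic condition of [3]: $\xi$ is integer-valued, and the differences of its possible values have greatest common divisor $1$.

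In Lemma 2 take $\varepsilon=1$ and choose $m$ with $P(|\eta|=1)>0$. For integer $y$, the inequality $D_k<1$ means $D_k=0$. So the lemma holds without the term $\varepsilon$, for every $g$ with $|g|\le1$. In Step 3 take $f=\mathbf 1_{\{0\}}$ and replace the integral over $y$ by the sum over integers $0\le y<\ell$. Steps 1, 2 and 4 are unchanged. Hence, for integer $x\to\infty$,
$$\sum_na_nP(S_n=x)\sim\tilde a_{x/\mu}/\mu.$$

**Exponential weights** ([3, Theorem 4.1]). Let $\xi$ be non-lattice and $a_n=b_ne^{qn}$, where $(b_n)$ satisfies (2) and (W) with $\psi(t)=\sqrt t$. Let $\lambda$ be an interior point of the set where $Ee^{\lambda\xi}$ is finite, and suppose that
$$Ee^{\lambda\xi+q}=1,\qquad \mu_q:=E\,\xi e^{\lambda\xi+q}>0.$$
Let $S_n^*$ be the walk with step law $e^{\lambda s+q}P(\xi\in ds)$. Then
$$h(x,\Delta)=e^{-\lambda x}\sum_nb_nEf(S_n^*-x),\qquad f(s)=e^{-\lambda s}\mathbf 1_{[0,\Delta)}(s).$$
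Both tails of the new step law decay exponentially, so (3) holds for $(b_n)$ and this walk by (8). The approximation in Step 3 and the bound in Step 4 apply equally to this $f$. Therefore, locally uniformly in $\Delta>0$,
$$h(x,\Delta)\sim\frac{e^{-\lambda x}\,\tilde b_{x/\mu_q}}{\mu_q}\int_0^\Delta e^{-\lambda s}\,ds.$$
In the arithmetic case, the same change of measure gives $\sum_na_nP(S_n=x)\sim e^{-\lambda x}\tilde b_{x/\mu_q}/\mu_q$.

**On the meaning of "non-lattice".** Our definition is the one required by the Stone–Shepp theorem used in [3]. It cannot be relaxed to "non-arithmetic". If $\xi\in\beta+\mathbb Z$ with $\beta$ irrational, the weights $a_n=2+\cos(2\pi n\beta)$ have $\tilde a_n\to2$ whenever $d\to\infty$. But $a_n=2+\cos(2\pi S_n)$, so Blackwell's theorem shows that $h(x,\frac12)$ oscillates.
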